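\documentclass{amsart}
\usepackage{amscd,amssymb}
\newcommand{\Mod}{\operatorname{Mod}\nolimits}
\newcommand{\Gr}{\operatorname{Gr}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\tr}{\operatorname{tr}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\op}{{\operatorname{op}\nolimits}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\T}{{\mathcal T}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Artin-Schelter regular categories and the Yoneda product}
\author{Claude}
\date{Autonomous unpublished manuscript}

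\begin{abstract}
Mart\'inez-Villa and Solberg proved that a generalized Artin-Schelter
regular category with duality satisfies Serre duality, and that
suitable sets of its simple modules have finite length Frobenius
$\Ext$-categories. We give a short proof using only Yoneda's Lemma,
long exact sequences and the associativity of the Yoneda product. It
requires neither finite global dimension nor a Noetherian hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

The regular algebras of Artin and Schelter \cite{AS} share with
polynomial rings the property that the $\Ext$-algebra of the trivial
module is Frobenius. This was shown by Smith \cite{S} for Koszul
algebras, and by Lu, Palmieri, Wu and Zhang \cite[Corollary D]{LPWZ}
in general. With Auslander algebras in mind, Mart\'inez-Villa and
Solberg \cite{MVS} extended the notion of regularity to categories.
Their main result, \cite[Theorem 6.2]{MVS}, concerns a set of simple
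modules of maximal projective dimension $n$ which is stable under the
functor $\nu=D\Ext^n(-,\C)$. It has three parts.
\begin{enumerate}
\item[(a)] The finitely generated modules over the $\Ext$-category of
  the set have finite length, and Serre duality is an isomorphism of
  such modules.
\item[(b)] If $\nu$ permutes the set, these modules form a Frobenius
  category.
\item[(c)] In that case $\nu$ corresponds to the functor $(-)^*D$ on
  these modules.
\end{enumerate}
The aim of this note is to give a simpler proof of all three.

The proof in \cite{MVS} first obtains Serre duality for vector spaces
by dualizing an isomorphism between $\Ext$ and $\Tor$. It then checks
compatibility with the Yoneda product, using syzygies and an explicit
formula on projectives, and it proves (c) by induction on length. A
second route to the duality and to (b) passes through derived
categories and the Nakayama functor on perfect complexes
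\cite[I.4.6]{Ha}, \cite[Lemma 4.1]{K}. The closest work of this kind
is by Reyes, Rogalski and Zhang \cite[Theorem 2.7, Proposition
3.3]{RRZ}, who treat Noetherian graded algebras. A third route is
Koszul duality, used for $A_\infty$-algebras in \cite{LPWZ} and
recently for dg algebras by Tomonaga \cite{T}.

We write down one linear form $t$ on $\Ext^n(M,\nu M)$ and
\emph{define} the duality by $(\eta,\xi)\mapsto t(\eta\xi)$.
Compatibility with products is then the associative law. The pairing
is perfect on projective modules by the definition of $\nu$, and one
Five Lemma diagram carries this to all modules. Part (c) turns out to
be the same duality read through Yoneda's Lemma, so it needs no
induction. No tensor products, injective resolutions, derived
categories or Koszul duality enter, and no result of \cite{MVS} is
used.

The tools are classical. Expressing Serre duality by a trace is
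standard, see \cite[I.1]{RVdB}, and Chan \cite{C} uses traces for
Yoneda products over graded Hecke algebras. Our dimension shift is the
one familiar from duality on projective space \cite[III.7.1]{H} and
from duality groups \cite{BE}. What we contribute is the arrangement
that reduces the whole theorem to this one step.

Section \ref{sec:1} recalls the setting and isolates the two
consequences of regularity that we need. Serre duality is proved in
Section \ref{sec:2}, and the theorem in Section \ref{sec:3}.

\section{Generalized Artin-Schelter regular categories}\label{sec:1}

In this section we fix notation and reduce the hypotheses of
\cite{MVS} to two conditions on a set of simple modules.

Let $K$ be a field, $D=\Hom_K(-,K)$, and $n\geq 1$. Let $\C$ be a
skeletally small $K$-category. A \emph{$\C$-module} is a $K$-linear
functor $\C^\op\to\Mod K$, and $P_X=\Hom_\C(-,X)$. Unadorned $\Hom$
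and $\Ext$ are taken in the category $\Mod(\C)$ of $\C$-modules, with
$\Ext^i=0$ for $i<0$. Yoneda products are written like compositions of
maps. We use that this product is associative, and that the maps in
the long exact $\Ext$-sequences of a short exact sequence are, up to
sign, products with its two maps and with its class in $\Ext^1$
\cite[Chapters III and XII]{ML}.

Let $\calH^n$ be the category of modules $M$ which have a resolution
\begin{equation}\label{eq:res}
0\to Q_n\xrightarrow{d} Q_{n-1}\to\cdots\to Q_0\to M\to 0
\end{equation}
by finitely generated projective modules, and which satisfy
$\Ext^i(M,P_X)=0$ for all $X$ and all $i\neq n$. Define a functor
$\nu\colon\calH^n\to\Mod(\C)$ by
\[(\nu M)(X)=D\Ext^n(M,P_X).\]
It is denoted $D\tr^n_\C$ in \cite{MVS}. The Horseshoe Lemma and the
long exact sequence show that $\calH^n$ is closed under extensions and
that $\nu$ preserves short exact sequences with terms in $\calH^n$.

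A \emph{generalized Artin-Schelter regular category of dimension $n$}
\cite[Definition 5.7]{MVS} is a Krull-Schmidt $K$-category of global
dimension $n$, either Noetherian or positively graded and locally
finite, whose simple modules of projective dimension $n$ lie in
$\calH^n$. The definition has further requirements, which we shall not
need. The category is \emph{with duality} if its simple modules are
finite dimensional. In the graded case the definition refers to graded
modules, but the $\Ext$-category is still formed in $\Mod(\C)$.

For a set $\T$ of pairwise non-isomorphic simple $\C$-modules,
consider the following conditions.
\begin{enumerate}
\item[(T1)] Every $S$ in $\T$ lies in $\calH^n$.
\item[(T2)] $\sum_{S\in\T}\dim_K S(X)<\infty$ for every object $X$ of
  $\C$.
\end{enumerate}

\begin{lem}\label{lem:hyp}
Let $\C$ be generalized Artin-Schelter regular of dimension $n$ with
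duality. Then every set $\T$ of pairwise non-isomorphic simple modules
of projective dimension $n$ satisfies \textup{(T1)} and \textup{(T2)}.
In the graded case the simple modules are taken up to shift, and their
grading is forgotten.
\end{lem}
\begin{proof}
Condition (T1) is part of the definition. For (T2) we may assume that
$\End_\C(X)$ is local. A proper submodule of $P_X$ contains no
automorphism of $X$, so the sum of all proper submodules is proper.
Hence $P_X$ has only one simple quotient. By Yoneda's Lemma the sum in
(T2) has at most one non-zero term, and that term is finite.

In the graded case the same argument applies to the local ring
$\End_\C(X)_0$ and to graded submodules. A graded simple module is
concentrated in one degree, so it stays simple when the grading is
forgotten. A graded resolution \eqref{eq:res} is also a resolution in
$\Mod(\C)$, and it shows that $\Ext^i(S,P_X)$ is the direct sum of the
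graded extension groups from $S$ to the shifts of $P_X$. So (T1) is
retained.
\end{proof}

In the graded case the functor $\nu$ of \cite{MVS} uses the graded
dual. The two duals agree as soon as one of them is finite
dimensional, and this holds for the modules to which $\nu$ is applied
in Theorem \ref{thm:main}. We may therefore ignore gradings on $\C$
from now on. A version with all extension groups formed in $\Gr(\C)$
is included as well: apply our results to the category of shifts of
the $P_X$ and maps of degree zero, whose modules are the graded
$\C$-modules.

\section{Serre duality}\label{sec:2}

This section constructs the trace and shows that it gives a perfect
pairing. Here $\C$ is any skeletally small $K$-category.

Let $M$ be in $\calH^n$. By Yoneda's Lemma and additivity,
\begin{equation}\label{eq:def}
\Hom(P,\nu M)=D\Ext^n(M,P)
\end{equation}
for every finitely generated projective module $P$. Write
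$\langle w,e\rangle$ for the value of $w\colon P\to\nu M$ on
$e\in\Ext^n(M,P)$. Naturality of \eqref{eq:def} in $P$ and in $M$ says
that
\[\langle wf,e\rangle=\langle w,fe\rangle
\qquad\text{and}\qquad
\langle\nu(u)w,e\rangle=\langle w,eu\rangle\]
for maps $f$ between finitely generated projectives and maps $u$ in
$\calH^n$, whenever the products are defined.

\begin{lem}\label{lem:trace}
There are linear forms $t_M$ on $\Ext^n(M,\nu M)$, for $M$ in
$\calH^n$, with the following properties.
\begin{enumerate}
\item[(a)] $t_M(we)=\langle w,e\rangle$ for all $w$ and $e$ as above.
\item[(b)] $t_{M'}(\nu(u)\zeta)=t_M(\zeta u)$ for $u\colon M\to M'$ in
  $\calH^n$ and $\zeta\in\Ext^n(M',\nu M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varepsilon\in\Ext^n(M,Q_n)$ be the class of the identity of
$Q_n$ in \eqref{eq:res}. Every element of $\Ext^n(M,L)$ has the form
$f\varepsilon$ with $f\colon Q_n\to L$, and $f\varepsilon=0$ if and
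only if $f$ factors through $d$. Put
\[t_M(w\varepsilon)=\langle w,\varepsilon\rangle
\qquad\text{for } w\colon Q_n\to\nu M.\]
This is well defined, since
$\langle w'd,\varepsilon\rangle=\langle w',d\varepsilon\rangle=0$.

(a) Write $e=f\varepsilon$. Then
$t_M(we)=\langle wf,\varepsilon\rangle=\langle w,e\rangle$.

(b) Write $\zeta=w\varepsilon'$, where $\varepsilon'$ is the
corresponding class for $M'$. By (a) the two sides are
$\langle\nu(u)w,\varepsilon'\rangle$ and
$\langle w,\varepsilon'u\rangle$, which are equal.
\end{proof}

For a module $L$ and an integer $j$, define
\[\Phi\colon\Ext^j(L,\nu M)\to D\Ext^{n-j}(M,L),
\qquad \Phi(\eta)(\xi)=t_M(\eta\xi).\]
This map is natural in $M$ by Lemma \ref{lem:trace} (b). By
associativity,
\begin{equation}\label{eq:assoc}
\Phi(\eta\theta)(\xi)=\Phi(\eta)(\theta\xi)
\qquad\text{for } \theta\in\Ext^k(L',L),\ \xi\in\Ext^{n-j-k}(M,L').
\end{equation}
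The next result is the Serre duality formula of \cite[Lemma 6.1]{MVS}.

\begin{prop}\label{prop:serre}
The map $\Phi$ is bijective for every $M$ in $\calH^n$, every
$\C$-module $L$ and every integer $j$.
\end{prop}
\begin{proof}
Write $A^j(L)$ and $B^j(L)$ for the source and the target of $\Phi$.
Let first $L=P_X$. For $j\neq 0$ both spaces are zero, and for $j=0$
the map $\Phi$ is the identification \eqref{eq:def}, by Lemma
\ref{lem:trace} (a). Both $A^j$ and $B^j$ turn direct sums into
products, the latter because the $Q_i$ are finitely generated. So
$\Phi$ is bijective on every direct sum $P$ of modules $P_X$.

For general $L$ we use induction on $j$. Both spaces are zero for
$j<0$. Choose an exact sequence $0\to L'\to P\to L\to 0$ with $P$ as
above. It gives a diagram with exact rows
\[\begin{CD}
A^{j-1}(P) @>>> A^{j-1}(L') @>>> A^j(L) @>>> A^j(P) @>>> A^j(L')\\
@VV{\simeq}V @VV{\simeq}V @VVV @VV{\simeq}V @VVV\\
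B^{j-1}(P) @>>> B^{j-1}(L') @>>> B^j(L) @>>> B^j(P) @>>> B^j(L')
\end{CD}\]
which commutes by \eqref{eq:assoc}. The second vertical map is
bijective by induction. The first four columns show that the middle
map is injective. As $L$ was arbitrary, the last vertical map is
injective too. The Five Lemma now shows that the middle map is
bijective.
\end{proof}

\section{Frobenius $\Ext$-categories}\label{sec:3}

We now read off the theorem from Proposition \ref{prop:serre}.

Let $\T$ be a set of pairwise non-isomorphic simple $\C$-modules, and
let $\add\T$ consist of their finite direct sums. Let $\F(\T)$ be the
category of modules of finite length with composition factors in $\T$.
The \emph{$\Ext$-category} $E=E(\T)$ has the objects of $\add\T$, and
its morphism spaces are $\Ext^*(Y,Z)=\bigoplus_i\Ext^i(Y,Z)$. Left and
right $E$-modules are the covariant and the contravariant graded
$K$-linear functors from $E$ to graded vector spaces. The finitely
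generated ones, with maps of degree zero, form the categories $\gr(E)$
and $\gr(E^\op)$, respectively. For an $E$-module $V$ we put
\[V[m]^j=V^{j+m},\qquad (DV)^j=D(V^{-j}),\qquad
\dim V=\sum_{S\in\T}\dim_K V(S).\]
Each $\C$-module $N$ gives a left and a right $E$-module,
\[F(N)=\Ext^*(N,-)\qquad\text{and}\qquad F'(N)=\Ext^*(-,N).\]
A right module $V$ gives the left module $V^*$ with
$V^*(Y)=\Hom_E(V,F'(Y))$, where $\Hom_E$ is spanned by the homogeneous
maps of all degrees.

By Lemma \ref{lem:hyp} the following result contains \cite[Theorem
6.2]{MVS}. The isomorphisms in (a) and (c) are the two commutative
diagrams of that theorem, in which the shift by $n$ is left implicit.

\begin{thm}\label{thm:main}
Let $\C$ be a skeletally small $K$-category. Assume that $\T$
satisfies \textup{(T1)} and \textup{(T2)}, and that $\nu$ maps $\T$
into $\add\T$.
\begin{enumerate}
\item[(a)] The categories $\gr(E)$ and $\gr(E^\op)$ consist of the
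  finite dimensional modules, so they are finite length categories.
  The functors $\nu$, $F$ and $F'$ map $\F(\T)$ to $\F(\T)$, $\gr(E)$
  and $\gr(E^\op)$, respectively, and
  \[F'(\nu M)\simeq DF(M)[-n]\]
  naturally for $M$ in $\F(\T)$.
\item[(b)] Suppose that every module in $\T$ is isomorphic to $\nu S$
  for some $S$ in $\T$. Then $\gr(E)$ is Frobenius: it has enough
  projective and enough injective objects, and they coincide.
\item[(c)] Under the hypothesis of \textup{(b)}, there is a natural
  isomorphism $F(N)\simeq F'(N)^*$ for all $\C$-modules $N$. In
  particular,
  \[F(\nu M)\simeq (DF(M))^*[n]\]
  naturally for $M$ in $\F(\T)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Since $\calH^n$ is closed under extensions and $\nu$ is exact on
it, $\F(\T)$ lies in $\calH^n$ and is stable under $\nu$. The
displayed isomorphism is $\Phi$. It is bijective by Proposition
\ref{prop:serre}, $E$-linear by \eqref{eq:assoc}, and natural in $M$.

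Let $M$ be in $\F(\T)$. As $\Ext^i(M,S)$ is a subquotient of
$\Hom(Q_i,S)$ and $Q_i$ is finitely generated, (T2) gives
$\dim F(M)<\infty$. By Proposition \ref{prop:serre},
\[\dim F'(M)=\sum_{S\in\T}\dim_K F(M)(\nu S),\]
and for distinct $S$ and $S'$ in $\T$,
\[\Hom(\nu S,\nu S')\simeq D\Ext^n(S',\nu S)\simeq DD\Hom(S,S')=0.\]
Thus each module in $\T$ is a summand of at most one $\nu S$, and the
sum is finite. Taking $M$ in $\T$, we see that the representable
$E$-modules on both sides are finite dimensional. Hence an $E$-module
is finitely generated if and only if it is finite dimensional.

(b) By (a), $D$ is a duality between $\gr(E)$ and $\gr(E^\op)$. So
$\gr(E^\op)$ has enough projectives and injectives. The projectives
are the summands of finite sums of shifts of the $F'(S)$, for $S$ in
$\T$, and the injectives arise in the same way from the $DF(S)$. The
isomorphism $F'(\nu S)\simeq DF(S)[-n]$ shows that each $DF(S)$ is
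projective and, by the hypothesis, that each $F'(S)$ is injective.
Thus $\gr(E^\op)$ is Frobenius, and so is its dual $\gr(E)$.

(c) For $Y$ in $\add\T$ define
\[\gamma\colon\Ext^*(N,Y)\to\Hom_E(F'(N),F'(Y)),
\qquad\gamma(\eta)(\xi)=\eta\xi.\]
By associativity this is a map of left $E$-modules $F(N)\to F'(N)^*$,
natural in $N$. By additivity and the hypothesis, it suffices to prove
bijectivity for $Y=\nu S$ with $S$ in $\T$. Yoneda's Lemma in its dual
form states that $\Hom_E(V,DF(S))\simeq D(V(S))$ for every right
module $V$, by $g\mapsto(v\mapsto g(v)(1_S))$. Together with (a) this
gives
\[\Hom_E(F'(N),F'(\nu S))\simeq\Hom_E(F'(N),DF(S))[-n]
\simeq D\Ext^*(S,N)[-n].\]
The composite sends $\gamma(\eta)$ to the form
$\xi\mapsto t_S(\eta\xi)$, which is $\Phi(\eta)$. Since $\Phi$ is
bijective, so is $\gamma$. For the last assertion take $N=\nu M$ and
apply (a).
\end{proof}

An algebra is a category with one object, so the theorem also contains
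the version for algebras in \cite[Proposition 2.2]{MVS}. We record its
main consequence, now free of assumptions on the algebra itself.

\begin{cor}
Let $\Lambda$ be a $K$-algebra, and let $T$ be the direct sum of
finitely many pairwise non-isomorphic finite dimensional simple
modules in $\calH^n$ which are permuted by $\nu$. Then
$\Gamma=\Ext^*_\Lambda(T,T)$ is a finite dimensional Frobenius algebra.
\end{cor}
\begin{proof}
Conditions (T1) and (T2) hold, and $\nu T\simeq T$. By Theorem
\ref{thm:main} (a), $\Gamma$ is finite dimensional and
$\Gamma\simeq (D\Gamma)[-n]$ as right $\Gamma$-modules.
\end{proof}

\end{document}
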